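\documentclass[a4paper,reqno,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,fullpage,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\DD{\mathbb{D}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{\mathcal{R}}

\begin{document}

\title{Ullemar's formula by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first $n$ complex moments of a real polynomial $P$ of degree $n$
define a polynomial mapping $\mu$ of its coefficients. We give a short
proof of the formula for $\det d\mu(P)$ conjectured by Ullemar and
proved by Kuznetsova and Tkachev. Up to a triangular factor, $d\mu(P)$
is similar to a bordered Hurwitz matrix, so the formula follows with no
reference to the roots of $P'$. The expression of the Jacobian through
these roots comes from a second change of basis.
\end{abstract}

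\maketitle

\section{Introduction}

Let $\DD$ be the unit disk and let
\begin{equation}\label{P}
P(z)=a_1z+\ldots+a_nz^n,\qquad a_k\in\mathbb{R},\quad a_1>0,
\end{equation}
be a polynomial of degree $n\geq2$. Its \emph{complex moments} are
$$
M_k(P)=\frac1\pi\iint_{\DD}P^k(z)\,|P'(z)|^2\,dx\,dy,\qquad k\geq0.
$$
For univalent $P$ these are the moments of the domain $P(\DD)$, which
for $k\geq 1$ are Richardson's conserved quantities of the Hele-Shaw
flow \cite{R}. They vanish for $k\geq n$, and the remaining ones form
the \emph{moment mapping}
$$
\mu:(a_1,\ldots,a_n)\mapsto(M_0(P),\ldots,M_{n-1}(P)).
$$
We are concerned with its Jacobian $J(P)=\det d\mu(P)$. No univalence is
assumed.

Put $m=n-1$ and let $E_m$ be the space of complex polynomials of degree
at most $m$. The \emph{M\"obius transformation}
$$
q\mapsto\widetilde q,\qquad
\widetilde q(s)=(s+1)^m\,q\Bigl(\frac{s-1}{s+1}\Bigr),
$$
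is linear and injective, hence an automorphism of $E_m$. The
\emph{Hurwitz determinant} of $R(s)=r_0+\ldots+r_ms^m\in E_m$ is
$$
\Delta(R)=\det\|r_{m+i-2j}\|_{i,j=1}^{m-1}.
$$
Here $r_k=0$ for $k<0$ and for $k>m$, and an empty determinant equals
$1$. Ullemar \cite{U} conjectured that
\begin{equation}\label{Ull}
J(P)=2^{-\frac{n(n-3)}2}\,a_1^{\frac{n(n-1)}2}\,
P'(1)\,P'(-1)\,\Delta(\widetilde{P'}).
\end{equation}

Kuznetsova and Tkachev \cite{KT} proved the conjecture and found two
more expressions for $J(P)$. We give new proofs of their results, which
read as follows.

\begin{theorem}[Derivative Roots Formula]\label{th:roots}
If $\zeta_1,\ldots,\zeta_{n-1}$ are the zeros of $P'$, listed with
multiplicities, then
\begin{equation}\label{roots}
\begin{split}
J(P)&=2a_1^{\frac{n(n-1)}2}(na_n)^n\prod_{i\leq j}(\zeta_i\zeta_j-1)\\
&=2a_1^{\frac{n(n-1)}2}(na_n)^{n-2}P'(1)P'(-1)
\prod_{i<j}(\zeta_i\zeta_j-1).
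\end{split}
\end{equation}
\end{theorem}

\begin{theorem}[Ullemar Formula]\label{th:Ull}
Identity \eqref{Ull} holds for every polynomial \eqref{P}.
\end{theorem}

\begin{theorem}[Resultant Formula]\label{th:res}
Let $P'^*(z)=z^{n-1}P'(1/z)$ and let $\Res$ denote the resultant. Then
$$
J(P)^2=4(-1)^{n-1}a_1^{n(n-1)}\Res(P',P'^*)\,P'(1)\,P'(-1).
$$
\end{theorem}

As observed in \cite{KT}, the real case of a theorem of Gustafsson
\cite{G} follows at once.

\begin{corollary}
If $P'$ has no zeros in $\overline{\DD}$, then $\mu$ is injective near
$P$.
\end{corollary}

\begin{proof}
All $|\zeta_i\zeta_j|$ exceed $1$, so $J(P)\neq0$ by \eqref{roots}.
\end{proof}

In \cite{KT} the two sides of \eqref{Ull} are evaluated separately as
products over roots, and the products are then compared. Each evaluation
uses roots in general position and a pair of auxiliary determinants of
Vandermonde type. The one for $\Delta$ is Orlando's formula
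\cite[Ch.~XV]{Ga}. For complex coefficients the Jacobian was computed by
Orevkov \cite{O} and by Tkachev \cite{T}, and for more general moments
by Gustafsson and Tkachev \cite{GT}. At a real $P$ the complex Jacobian
is the product of $J(P)$ and a second determinant, which comes from the
imaginary directions. Thus it does not give \eqref{Ull} or \eqref{roots}
by specialization.

Our point is that neither side of \eqref{Ull} needs to be evaluated. In
section~\ref{s:pre} we split $d\mu(P)$ into a triangular factor and an
operator which maps $E_m$ \emph{into itself}. The triangular factor
supplies exactly the powers of $2$ and $a_1$ in \eqref{Ull}. In a
suitable basis the operator is the Hurwitz matrix bordered by $P'(-1)$
and $P'(1)$ (section~\ref{s:hur}). This is the whole proof of
Theorem~\ref{th:Ull}. Independently, each root of $P'$ puts the same
operator into block triangular form, which gives
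Theorem~\ref{th:roots} (section~\ref{s:roots}). No auxiliary determinant
identity or general position argument is used.

Several ingredients are known. The variation of moments in
section~\ref{s:pre} goes back to \cite{R}, and the triangular factor
appears in \cite{KT} and \cite{T}. The expressions
$B(z)q(1/z)+B(1/z)q(z)$ and $R(s)q(-s)+R(-s)q(s)$ below are the
left-hand sides of the symmetric polynomial equations of control theory
\cite{Je}. In that subject the link between the second expression and
the Hurwitz matrix is classical. So are the M\"obius passage from the
disk to a half-plane and product formulas like the one in
Lemma~\ref{l:roots}; see \cite{Ju}. Removing one root at a time is also
the plan of the proof of Orlando's formula in \cite{Ga}. We rely on none
of these results.

\section{Preliminaries on the differential}\label{s:pre}

Throughout, $u=\frac12(z+z^{-1})$. A Laurent polynomial with exponents
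in $[-m,m]$ which is invariant under $z\mapsto1/z$ is, in a unique way,
a polynomial in $u$ of degree at most $m$. Hence every $B\in E_m$
defines a linear operator $T_B:E_m\to E_m$ by
\begin{equation}\label{T}
(T_Bq)(u)=\tfrac12\bigl(B(z)\,q(1/z)+B(1/z)\,q(z)\bigr).
\end{equation}

\begin{lemma}\label{l:diff}
$J(P)=2^{-\frac{n(n-3)}2}\,a_1^{\frac{n(n-1)}2}\det T_{P'}$.
\end{lemma}

\begin{proof}
Write $\res$ for the coefficient of $z^{-1}$. Since
$\frac1\pi\iint_\DD z^i\bar z^j\,dx\,dy=\delta_{ij}/(j+1)$, termwise
integration gives
$$
M_k(P)=\res\bigl[P^k(z)P'(z)\,P(1/z)\bigr].
$$
For $0\leq j\leq m$, the derivative of $P^kP'$ with respect to $a_{j+1}$
is $(z^{j+1}P^k)'$. Integrating by parts, we get
\begin{align*}
\frac{\partial M_k}{\partial a_{j+1}}
&=\res\bigl[P^k(z)P'(z)\,z^{-j-1}+(z^{j+1}P^k(z))'\,P(1/z)\bigr]\\
&=\res\bigl[z^{-1}P^k(z)\bigl(P'(z)z^{-j}+P'(1/z)z^j\bigr)\bigr]
=L_k(T_{P'}z^j),
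\end{align*}
where $L_k(g)=2\res[z^{-1}P^k(z)g(u)]$. Thus
$$
J(P)=\det\|L_k(u^j)\|_{k,j=0}^m\cdot\det T_{P'}.
$$
The lowest term of $P^k(z)u^j$ is $2^{-j}a_1^kz^{k-j}$. So $L_k(u^j)=0$
for $j<k$, and $L_k(u^k)=2(a_1/2)^k$. The first determinant is therefore
$2^n(a_1/2)^{n(n-1)/2}$, as claimed.
\end{proof}

\section{Roots of the derivative}\label{s:roots}

\begin{lemma}\label{l:roots}
Let $m\geq0$ and $B(z)=b\prod_{i=1}^m(z-\zeta_i)$, $B(0)\neq0$. Then
$$
\det T_B=2^{\frac{m(m-1)}2}\,b^{m+1}\prod_{i\leq j}(\zeta_i\zeta_j-1).
$$
\end{lemma}

\begin{proof}
For $m=0$ the operator is multiplication by $b$. For $m\geq1$ put
$\zeta=\zeta_m$ and $\omega=\frac12(\zeta+\zeta^{-1})$, and write
$B=(z-\zeta)C$, so that $T_C$ acts on $E_{m-1}$. Since $B(\zeta)=0$ and
$(z-\zeta)(z^{-1}-\zeta)=-2\zeta(u-\omega)$, definition \eqref{T} gives
$$
(T_B1)(\omega)=\tfrac12B(1/\zeta),\qquad
T_B\bigl((z-\zeta)q\bigr)=-2\zeta\,(u-\omega)\,T_Cq
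\quad(q\in E_{m-1}).
$$
Take the basis $1$, $(z-\zeta)z^j$ in the source and the basis $1$,
$(u-\omega)u^j$ in the target, where $0\leq j<m$. Both consist of monic
polynomials of degrees $0,\ldots,m$, so the matrix of $T_B$ in these
bases has determinant $\det T_B$. By the last display this matrix is
block triangular, with diagonal blocks $\frac12B(1/\zeta)$ and
$-2\zeta T_C$. Hence
$$
\det T_B=\tfrac12B(1/\zeta)(-2\zeta)^m\det T_C
=2^{m-1}\,b\prod_{i=1}^m(\zeta_i\zeta_m-1)\cdot\det T_C,
$$
and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:roots}]
Apply Lemmas~\ref{l:diff} and~\ref{l:roots} with $B=P'$ and $b=na_n$.
The exponents of $2$ add up to $\frac{(n-1)(n-2)}2-\frac{n(n-3)}2=1$,
which gives the first line of \eqref{roots}. The second line follows
from
\begin{equation}\label{pm}
P'(1)P'(-1)=b^2\prod_{i=1}^m(\zeta_i^2-1),
\end{equation}
which accounts for the factors with $i=j$.
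\end{proof}

\section{The Hurwitz matrix and Ullemar's formula}\label{s:hur}

Let $e_0,\ldots,e_m$ be the basis of $E_m$ defined by
$\widetilde{e_j}(s)=(-s)^j$.

\begin{lemma}\label{l:hur}
Let $B\in E_m$ and $\widetilde B(s)=r_0+\ldots+r_ms^m$. In the basis
$e_0,\ldots,e_m$ the operator $T_B$ has the matrix
$\|r_{2i-j}\|_{i,j=0}^m$.
\end{lemma}

\begin{proof}
Put $z=\frac{s-1}{s+1}$ and $t=-s^2$. Then changing the sign of $s$
turns $z$ into $1/z$, and
$$
u=\frac{s^2+1}{s^2-1}=\frac{t-1}{t+1}.
$$
Thus $u$ depends on $t$ exactly as $z$ depends on $s$. Multiplying
\eqref{T} by $(1+t)^m=(1+s)^m(1-s)^m$, we obtain
$$
\widetilde{T_Bq}\,(t)=\tfrac12\bigl(\widetilde B(s)\,\widetilde q(-s)
+\widetilde B(-s)\,\widetilde q(s)\bigr).
$$
For $q=e_j$ the right-hand side is the even part of $s^j\widetilde B(s)$,
that is,
$$
\sum_{i=0}^m r_{2i-j}\,s^{2i}=\sum_{i=0}^m r_{2i-j}\,\widetilde{e_i}(t).
$$
Hence $T_Be_j=\sum_i r_{2i-j}\,e_i$.
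\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Ull}]
Take $B=P'$ in Lemma~\ref{l:hur}. The first row of the matrix is
$(r_0,0,\ldots,0)$ and the last is $(0,\ldots,0,r_m)$. Setting $s=0$ and
letting $s\to\infty$ in the definition of $\widetilde B$, we find
$r_0=P'(-1)$ and $r_m=P'(1)$. Expansion along these two rows gives
$$
\det T_{P'}=P'(1)P'(-1)\det\|r_{2i-j}\|_{i,j=1}^{m-1}.
$$
The substitution $(i,j)\mapsto(m-j,m-i)$ transposes the remaining matrix
and reverses the order of both its rows and its columns, so it preserves
the determinant. It turns $r_{2i-j}$ into $r_{m+i-2j}$. The last
determinant is therefore $\Delta(\widetilde{P'})$, and
Lemma~\ref{l:diff} becomes \eqref{Ull}.
\end{proof}

\section{The resultant representation}

For polynomials $A(z)=b\prod_{i=1}^m(z-\zeta_i)$ and $F(z)$ of degree
$m$, the \emph{resultant} is $\Res(A,F)=b^m\prod_{i=1}^mF(\zeta_i)$.

\begin{proof}[Proof of Theorem~\ref{th:res}]
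With $b=na_n$ we have $P'^*(z)=b\prod_{j=1}^m(1-\zeta_jz)$, so
$$
\Res(P',P'^*)=(-1)^m\,b^{2m}\prod_{i,j=1}^m(\zeta_i\zeta_j-1).
$$
Multiplying by \eqref{pm}, we get
$$
(-1)^m\Res(P',P'^*)\,P'(1)P'(-1)
=\Bigl(b^n\prod_{i\leq j}(\zeta_i\zeta_j-1)\Bigr)^2.
$$
It remains to square the first line of \eqref{roots}.
\end{proof}

\end{document}
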